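\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\EP}{\mathcal E P_n(\mathcal T)}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Conj}{Conj}

\title[Ptolemy coordinates and the Dehn invariant]
{Ptolemy coordinates and the Dehn invariant:\\ a direct proof}
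\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Zickert's theorems that the enhanced
Ptolemy variety parametrizes decorated $\SL(n,\C)$-representations, and that the
Dehn invariant of such a representation is given by its peripheral eigenvalues.
The first is proved by solving triangular linear systems. The second is proved by
a telescoping sum, without the symplectic properties of the gluing equations.
\end{abstract}
\maketitle

\section{Introduction}
The enhanced Ptolemy variety was introduced by Zickert~\cite{Z} to describe
$\SL(n,\C)$-representations of a $3$-manifold group with arbitrary peripheral
eigenvalues. His main results are that it parametrizes generically decorated
representations, and that the Dehn invariant of a representation is an explicit
expression in these eigenvalues. His proofs build on the theory of natural
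cocycles~\cite{GTZ,GGZ} and on the higher rank Neumann--Zagier theorem~\cite{GZ}.
In this paper we prove both results from the definitions, for all $n$ and any
number of cusps. We use only linear algebra, covering spaces and the intersection
form of a torus.

\subsection{Decorated representations}
Let $M$ be a compact, connected, oriented $3$-manifold whose boundary consists of
tori $\partial_1M,\dots,\partial_rM$, $r\geq1$, and let $\T$ be an ideal
triangulation of $M$. Fix bases $\mu_i,\lambda_i$ of
$H_1(\partial_iM)=\pi_1(\partial_iM)$ with $\mu_i\cdot\lambda_i=1$. Let
$G=\SL(n,\C)$, $n\geq 2$, and let $B$, $N$ and $H$ be its upper triangular, upper
unitriangular and diagonal subgroups.

A \emph{decoration} of $\rho\colon\pi_1(M)\to G$ is a $\rho$-equivariant map $D$
from the set of boundary components of the universal cover $\widetilde M$ to
$G/B$. The representations admitting one are called \emph{boundary-Borel}. If a
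component $S$ lies over $\partial_iM$, then $\pi_1(\partial_iM)$ maps onto the
stabilizer of $S$. Writing $D(S)=gB$, we get the \emph{peripheral holonomy}
\begin{equation}
\pi_1(\partial_iM)\to B,\qquad \gamma\mapsto g^{-1}\rho(\gamma)g.
\end{equation}
Its diagonal part does not depend on $S$ or $g$.

\subsection{The Dehn invariant}
The pre-Bloch group $\mathcal P(\C)$ is generated by symbols $[z]$,
$z\in\C\setminus\{0,1\}$, modulo the five term relation. All we need to know is
that it carries the homomorphism
\begin{equation}
\nu\colon\mathcal P(\C)\to\wedge^2_\Z(\C^*),\qquad [z]\mapsto z\wedge(1-z),
\end{equation}
called the \emph{Dehn invariant}. Its target is a $\Q$-vector space.

\subsection{Statement of results}
A point of the enhanced Ptolemy variety $\EP$ is a pair $(c,h)$, where $c$ is a
collection of Ptolemy coordinates and $h\colon H_1(\partial M)\to H$ is a
homomorphism, recorded by the variables
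\begin{equation}
h(\mu_i)=\diag(m_{i,1},\dots,m_{i,n}),\qquad
h(\lambda_i)=\diag(l_{i,1},\dots,l_{i,n}).
\end{equation}
The locus $h=1$ is the Ptolemy variety $P_n(\T)$ of Garoufalidis, Thurston and
Zickert~\cite{GTZ}. The group $H^r$ acts on $\EP$ with quotient $\EP_{\red}$, and
each point has a class $\beta(c)\in\mathcal P(\C)$, which on $P_n(\T)$ is the
Bloch group element of~\cite{GTZ}. The definitions, including that of a generic
decoration, are in Section~\ref{sec:def}. The following are Theorems~1.5, 1.6
and~1.10 of~\cite{Z}.

\begin{theorem}\label{thm:param}
There is an explicit bijection
\begin{equation}
\EP_{\red}\longleftrightarrow
\{\text{generically decorated, boundary-Borel }\pi_1(M)\to G\}/\Conj.
\end{equation}
On $P_n(\T)$ it is induced by the correspondence of~\cite{GTZ} between Ptolemy
coordinates and boundary-unipotent representations decorated by $N$-cosets.
\end{theorem}

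\begin{theorem}\label{thm:eigen}
The peripheral holonomy of the decorated representation corresponding to $(c,h)$
has diagonal part $h$.
\end{theorem}

\begin{remark}
The local input, Proposition~\ref{prop:local}, is due to Fock and
Goncharov~\cite{FG} and to Garoufalidis, Thurston and Zickert~\cite{GTZ}. It is
quoted in~\cite{Z}, and we prove it here. The global step is Thurston's developing
map argument~\cite{Th}. It replaces the natural cocycles and the fattened cell
decomposition of~\cite{Z}.
\end{remark}

\subsubsection{Formula for the Dehn invariant}
Let $A$ be the Cartan matrix of $G$, and put
$\overline m_{i,j}=m_{i,j}/m_{i,j+1}$ and $\overline l_{i,j}=l_{i,j}/l_{i,j+1}$.

\begin{theorem}\label{thm:dehn}
For every $(c,h)\in\EP$,
\begin{equation}\label{eq:dehn}
\nu(\beta(c))=-\sum_{i=1}^r\sum_{k=1}^n m_{i,k}\wedge l_{i,k}
=-\sum_{i=1}^r\sum_{j,k=1}^{n-1}A^{-1}_{jk}\,
\overline m_{i,j}\wedge\overline l_{i,k}.
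\end{equation}
\end{theorem}

The same proof gives the version for $\PGL(n,\C)$ (Corollary~\ref{cor:pgl}). It
also gives the first equality over any field, modulo signs and without inverting
$n$ (Remark~\ref{rm:fields}).

\begin{remark}
For $n=2$ the formula goes back to the work of Neumann and Zagier~\cite{NZ,N}.
Bergeron, Falbel and Guilloux~\cite{BFG} treated $n=3$, and Dimofte, Gabella and
Goncharov~\cite{DGG} stated the general case. The earlier proofs for general $n$
that we know of go through the symplectic theorem of Garoufalidis and
Zickert~\cite{GZ} and Guilloux~\cite{Gu}. There one expresses the peripheral
holonomy in shape coordinates, builds a chain complex from the gluing equations,
and compares a form on its middle homology with the intersection form of
$\partial M$. None of these steps occurs here.
\end{remark}

\begin{remark}
The closest precedent for our argument is the boundary-unipotent case. The Dehn
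invariant of a simplex is a sum of four face terms $W$, and when $h=1$ these cancel
in pairs. This idea is due to Goncharov~\cite{G}; see \cite{FG}, \cite[\S4]{BFG},
\cite[\S4]{DGG} and \cite{GK}. Our contribution is a correction of $W$ by edge
terms, after which the failure to cancel is bilinear in data on $\partial M$
(Lemma~\ref{lem:key}).
\end{remark}

\section{The enhanced Ptolemy variety}\label{sec:def}
This section recalls the definitions of~\cite{Z} in the notation we shall use.

\subsection{Preliminaries}
Let $\Delta^q_n$ be the set of $t=(t_0,\dots,t_q)\in\Z_{\geq0}^{q+1}$ with sum $n$,
and let $\delta_0,\dots,\delta_q$ be the unit vectors. An \emph{assignment} is a
map $c\colon\Delta^q_n\to\C^*$ equal to $1$ at the vertices $n\delta_v$. For
$s\in\Delta^q_{n-2}$ we abbreviate $c_{s+\delta_u+\delta_v}$ to $c_{s|uv}$. An
assignment on $\Delta^3_n$ is a \emph{Ptolemy assignment} if
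\begin{equation}\label{eq:ptolemy}
c_{s|03}\,c_{s|12}+c_{s|01}\,c_{s|23}=c_{s|02}\,c_{s|13}
\qquad\text{for all }s\in\Delta^3_{n-2}.
\end{equation}

An \emph{affine flag} is a point of $G/N$. The \emph{coordinates} of a tuple of
affine flags $F_v=g_vN$ are
\begin{equation}\label{eq:coords}
c_t(F_0,\dots,F_q)=\det\big(\{g_0\}_{t_0},\dots,\{g_q\}_{t_q}\big),
\qquad t\in\Delta^q_n,
\end{equation}
where $\{g\}_k$ lists the first $k$ columns of $g$. The tuple is \emph{generic} if
no coordinate vanishes. The group $H$ acts freely on $G/N$ from the right, with
quotient $G/B$. For $d=\diag(d_1,\dots,d_n)\in H$, replacing $F_v$ by $F_vd$
multiplies $c_t$ by $[d]_{t_v}$, where
\begin{equation}
[d]_k=d_1\cdots d_k.
\end{equation}
Genericity therefore makes sense in $G/B$. A decoration is \emph{generic} if it is
so on the four vertices of each simplex.

\subsection{Orientation conventions}\label{sec:orient}
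Each simplex $\Delta$ of $\T$ has ordered vertices. Let $\epsilon_\Delta=1$ if the
order agrees with the orientation of $M$, and $\epsilon_\Delta=-1$ otherwise.
Truncating the simplices decomposes $M$, and triangulates $\partial M$ with one
\emph{triangle} for each vertex $u$ of each simplex. The sides of the triangles are
the \emph{short edges}. We denote by $uv$ the corner of the triangle at $u$ that
lies on the edge from $u$ to $v$.

As in~\cite{Z}, $\partial M$ is oriented counterclockwise when seen from the ideal
vertices. Thus, if $(u,v,w,o)$ is a positively oriented ordering of the vertices of
a simplex, the triangle at $u$ lies to the left of the short edge going from $uw$
to $uv$.

\subsection{Identification relations}
Fix a fundamental rectangle $R_i$ in the universal cover of each torus
$\partial_iM$. (Any choice of one lift of each triangle will do.) Lift an oriented
short edge $e$ so that the triangle on its left is in $R_i$. The triangle on its
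right is then in the translate of $R_i$ by a unique
$\kappa(e)\in H_1(\partial_iM)$. Reversing $e$ negates $\kappa(e)$. If a loop $p$
in $\partial M$ is transverse to the short edges, lifting it shows that
\begin{equation}\label{eq:loop}
\sum_{p\text{ crosses }e}\kappa(e)=[p]\in H_1(\partial M),
\end{equation}
where at each crossing $e$ is oriented so that $p$ passes from left to right.

We write $h_e=h(\kappa(e))$. Whenever we pass from a simplex $\Delta$ to a simplex
$\Delta'$ (possibly the same one) through a face $f$, we let $e_v$ be the short
edge of $f$ at the vertex $v$, oriented so that we cross it from left to right.

\begin{definition}
The variety $\EP$ consists of the pairs $(c,h)$, where
$h\colon H_1(\partial M)\to H$ is a homomorphism and $c$ is a Ptolemy assignment
$c^\Delta$ on each simplex, such that
\begin{equation}\label{eq:ident}
c^{\Delta'}_t=\pm\, c^\Delta_t\prod_{v\in f}[h_{e_v}]_{t_v}
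\end{equation}
for each integral point $t$ of each face $f$. The sign is the one
that~\eqref{eq:coords} acquires when the vertices of $f$ are reordered from their
order in $\Delta$ to their order in $\Delta'$.
\end{definition}

The sign and the product are the sign multiplier and the peripheral multiplier
of~\cite{Z}, the latter written out as in the figures and examples there. The
\emph{diagonal action} of $(d^1,\dots,d^r)\in H^r$ fixes $h$ and multiplies
$c^\Delta_t$ by $\prod_v[d^{i(v)}]_{t_v}$, where $i(v)$ is the boundary component
at the vertex $v$ of $\Delta$.

\subsection{The pre-Bloch class}
The \emph{shapes} $z_s$ of a Ptolemy assignment are defined by the first formula
below. The second follows from~\eqref{eq:ptolemy}.
\begin{equation}\label{eq:shape}
z_s=\frac{c_{s|03}\,c_{s|12}}{c_{s|02}\,c_{s|13}},\qquad
1-z_s=\frac{c_{s|01}\,c_{s|23}}{c_{s|02}\,c_{s|13}}.
\end{equation}
We set
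$\beta(c)=\sum_\Delta\epsilon_\Delta\sum_{s\in\Delta^3_{n-2}}[z^\Delta_s]$. This
map is called $\lambda$ in~\cite{Z}.

\section{Proof of Theorem~\ref{thm:param} and Theorem~\ref{thm:eigen}}
We recover the affine flags of one simplex a column at a time, and then carry them
from simplex to simplex through $\widetilde M$.

\subsection{From Ptolemy coordinates to affine flags}

\begin{proposition}\label{prop:local}
The coordinates of a generic quadruple satisfy~\eqref{eq:ptolemy}. Conversely, let
$c$ be an assignment on $\Delta^1_n$ or $\Delta^2_n$, or a Ptolemy assignment on
$\Delta^3_n$. Then the tuples with coordinates $c$ form exactly one $G$-orbit, and
$G$ acts freely on it.
\end{proposition}

\begin{proof}
Fix $s$. Let $Y$ be the list $\{g_0\}_{s_0},\dots,\{g_3\}_{s_3}$ and let $y_v$ be
column $s_v+1$ of $g_v$. For $u<v$ we have $c_{s|uv}=\eta_u\eta_v\det(Y,y_u,y_v)$,
where $\eta_v=(-1)^{s_{v+1}+\dots+s_3}$. So~\eqref{eq:ptolemy} is the Pl\"ucker
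relation for four vectors in the plane $\C^n/\operatorname{span}Y$. We prove the
converse by adding one flag at a time.

\emph{Pairs.} Translate $F_0$ to $N$, whose stabilizer is $N$, and write $F_1=gN$.
The coordinates are the lower left minors of $g$. By Gaussian elimination, they are
non-zero if and only if $g=aqa'$ with $a,a'\in N$ and $q$ antidiagonal, and this
factorization is unique. Hence a unique element of $G$ brings a generic pair to the
form $(N,qN)$. The coordinates of this pair are, up to fixed signs, the partial
products of the entries of $q$. So exactly one $q$ gives $c$.

\emph{Triples.} Let $F_0,F_1$ have the prescribed coordinates, and let $a_j$ and
$b_j$ be the columns of $g_0$ and $g_1$. We show that there is exactly one choice
of $F_2$. Suppose that columns $y_1,\dots,y_{k-1}$ of $g_2$ have been found,
giving the correct coordinates for $t_2<k$. The coordinates with $t_2=k$ are the
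values at $y_k$ of the linear forms
\[
\phi_j(y)=\det(a_1,\dots,a_j,\,b_1,\dots,b_{n-k-j},\,y_1,\dots,y_{k-1},\,y),
\qquad 0\leq j\leq n-k,
\]
on the space $\C^n/\operatorname{span}(y_1,\dots,y_{k-1})$ of dimension $n-k+1$.
These forms are independent, since $\phi_j$ kills $a_1,\dots,a_j$ and
$\phi_j(a_{j+1})=\pm c_{(j+1,\,n-k-j,\,k-1)}\neq0$. So $y_k$ exists and is unique
modulo the earlier columns. The step $k=n$ makes $\det g_2=1$. Thus $g_2N$ exists
and is unique.

\emph{Quadruples.} Given $F_0,F_1$, the faces $012$ and $013$ determine $F_2$ and
$F_3$. The coordinates of the resulting quadruple agree with $c$ when $t_2t_3=0$.
They satisfy~\eqref{eq:ptolemy}, which is a polynomial identity and so holds
without genericity. Any other $t$ has the form $s+\delta_2+\delta_3$,
and~\eqref{eq:ptolemy} determines $c_t$ from five non-zero coordinates with smaller
$t_2+t_3$. By induction all coordinates agree with $c$.
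\end{proof}

\subsection{Framings}
Short edges of $\partial\widetilde M$ inherit the labels $h_e$ from $\partial M$.

\begin{definition}
A \emph{framing} $(\rho,h,F)$ consists of homomorphisms $\rho\colon\pi_1(M)\to G$
and $h\colon H_1(\partial M)\to H$ and a $\rho$-equivariant map $F$ from the
triangles of $\partial\widetilde M$ to $G/N$, such that
\begin{equation}\label{eq:rule}
F(\tau')=F(\tau)h_e
\end{equation}
whenever $\tau$ and $\tau'$ lie to the left and right of $e$. It is \emph{generic}
if the quadruple on each simplex is generic.
\end{definition}

\begin{lemma}\label{lem:develop}
Taking coordinates is a bijection from generic framings modulo $G$ to $\EP$.
\end{lemma}

\begin{proof}
The coordinates of a framing descend to $M$ by equivariance, and~\eqref{eq:rule}
implies~\eqref{eq:ident}. Conversely, fix $(c,h)\in\EP$. For a simplex $\Delta$ of
$\widetilde M$, let $Q_\Delta$ be the set of quadruples with coordinates
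$c^\Delta$. By~\eqref{eq:ident} and Proposition~\ref{prop:local}, each element of
$Q_\Delta$ continues across a face, according to~\eqref{eq:rule}, to exactly one
element of $Q_{\Delta'}$.

Continue a quadruple once around an edge. At each end of the edge we follow a
contractible loop in $\partial M$, so by~\eqref{eq:loop} the two affine flags at
the ends return to themselves. A generic pair has trivial stabilizer, so the whole
quadruple returns to itself. Since $\widetilde M$ is simply connected, the maps $F$
with coordinates $c$ that satisfy~\eqref{eq:rule} therefore form one free
$G$-orbit. Deck transformations preserve this orbit. So
$F\circ\gamma=\rho(\gamma)F$ for a unique $\rho(\gamma)\in G$, and uniqueness makes
$\rho$ a homomorphism.
\end{proof}

\subsection{From framings to decorated representations}
The group $H^r$ acts on framings, the $i$th factor multiplying the affine flags
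over $\partial_iM$ from the right. On coordinates this is the diagonal action.

\begin{lemma}\label{lem:lift}
A framing $(\rho,h,F)$ reduces modulo $B$ to a decoration of $\rho$, whose
peripheral holonomy has diagonal part $h$. Every decorated representation arises in
this way, from a framing that is unique up to $H^r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rule}, $F$ is constant modulo $B$ on each component of
$\partial\widetilde M$. Let $S$ be a component over $\partial_iM$, let $\tau$ be a
triangle of $S$, and write $F(\tau)=gN$. For $\gamma\in\pi_1(\partial_iM)$,
equivariance and~\eqref{eq:loop} give
$\rho(\gamma)gN=F(\gamma\tau)=gh(\gamma)N$. This proves the first claim.

Given $(\rho,D)$, we must therefore take $h$ to be the diagonal part of the
peripheral holonomy. For each $i$, fix $S$ and $\tau$ as above and choose $F(\tau)$
over $D(S)$. These choices form one $H^r$-orbit. Extend $F$ over $S$
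by~\eqref{eq:rule}. This is consistent by~\eqref{eq:loop}, because a loop in $S$
projects to a loop that is trivial in $\pi_1(M)$, and hence is killed by $h$. For
$\gamma\in\pi_1(\partial_iM)$, the maps $F\circ\gamma$ and $\rho(\gamma)F$ agree at
$\tau$ by the choice of $h$. Both satisfy~\eqref{eq:rule}, so they agree on $S$.
Thus $F$ has a unique equivariant extension to $\partial\widetilde M$.
\end{proof}

Lemmas~\ref{lem:develop} and~\ref{lem:lift} give the bijection of
Theorem~\ref{thm:param}, together with Theorem~\ref{thm:eigen}. When $h=1$, a
framing is constant on each boundary component. It is then a decoration by
$N$-cosets, and~\eqref{eq:coords} is the formula defining the correspondence
of~\cite{GTZ}. This completes both proofs.\qed

\section{Proof of Theorem~\ref{thm:dehn}}
We move the sum defining the Dehn invariant from the simplices to the faces, and
from the faces to the short edges, where it becomes an intersection number.

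\subsection{Two bilinear forms}
Let $V$ be $\C^*$ modulo roots of unity, \emph{written additively}. Since $\C^*$ is
divisible, $\wedge^2\C^*=\wedge^2V$. From now on we regard the coordinates as
elements of $V$, and diagonal matrices as elements of
$\hh=\{y\in V^n\mid y_1+\dots+y_n=0\}$. Thus $[y]_k=y_1+\dots+y_k$, with
$[y]_0=[y]_n=0$, and the sign in~\eqref{eq:ident} disappears. For $x,y\in\hh$ put
\begin{equation}
\langle x,y\rangle=\sum_{k=1}^n x_k\wedge[y]_k,\qquad
\{x,y\}=\sum_{k=1}^n x_k\wedge[y]_{n-k}.
\end{equation}
These are the sums of $x_k\wedge y_j$ over $j\leq k$ and over $j+k\leq n$,
respectively, while the sum over all $j$ and $k$ is zero. Hence
\begin{equation}\label{eq:forms}
\langle x,y\rangle-\langle y,x\rangle=\sum_{k=1}^n x_k\wedge y_k,
\qquad \{x,y\}=-\{y,x\}.
\end{equation}

\subsection{From simplices to faces}
For a face $uvw$ of a simplex, with opposite vertex $o$, let
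\begin{equation}\label{eq:W}
W(uvw)=\sum_{s\in\Delta^3_{n-2},\ s_o=0}
(c_{s|uv}-c_{s|vw})\wedge(c_{s|uw}-c_{s|vw}).
\end{equation}
The summand is the sum of $c_{s|uv}\wedge c_{s|uw}$ over the three cyclic
permutations of $u,v,w$. So $W$ is alternating in $u,v,w$. We orient each face
$uvw$ of a simplex so that $(u,v,w,o)$ is positively oriented. The next lemma is
well known~\cite{G,FG}.

\begin{lemma}\label{lem:faces}
The sum of $W$ over the four faces of $\Delta$ is
$\epsilon_\Delta\sum_s z_s\wedge(1-z_s)$.
\end{lemma}

\begin{proof}
Put $P=c_{s|01}+c_{s|23}$, $Q=c_{s|02}+c_{s|13}$ and $R=c_{s|03}+c_{s|12}$.
By~\eqref{eq:shape},
\[
z_s\wedge(1-z_s)=(R-Q)\wedge(P-Q)=P\wedge Q+Q\wedge R+R\wedge P
=\epsilon_\Delta\sum_{(u,v,w,o)}c_{s|uv}\wedge c_{s|uw},
\]
the last sum being over the twelve positively oriented orderings. Now sum over $s$.
The terms with $s_o>0$ cancel in pairs under the involution
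\[
(u,v,w,o;\,s)\mapsto(o,w,v,u;\,s+\delta_u-\delta_o).
\]
The terms with $s_o=0$ make up $W$ of the face opposite $o$.
\end{proof}

\subsection{Weights}
We split the coordinates on each edge into contributions from its two ends.

\begin{lemma}\label{lem:weights}
One can assign a \emph{weight} $x_{uv}\in\hh$ to each corner $uv$ in each simplex
so that
\begin{equation}\label{eq:split}
c_{k\delta_u+(n-k)\delta_v}=[x_{uv}]_k+[x_{vu}]_{n-k},\qquad 0\leq k\leq n,
\end{equation}
and so that, on passing through a face containing $u$ and $v$,
\begin{equation}\label{eq:jump}
x^{\Delta'}_{uv}=x^\Delta_{uv}+h_{e_u}.
\end{equation}
\end{lemma}

\begin{proof}
For each edge of $\T$, start with one edge of one simplex representing it. Set
$x_{vu}=0$ there, and let~\eqref{eq:split} define $x_{uv}$. Propagate both weights
around the edge by~\eqref{eq:jump}. This preserves~\eqref{eq:split}
by~\eqref{eq:ident}, and it closes up by~\eqref{eq:loop}.
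\end{proof}

\begin{remark}
Up to roots of unity, the weights compare the two affine flags on an edge with a
fixed pair whose coordinates are trivial. Such a pair is a \emph{pinning} in the
terminology of Goncharov and Shen~\cite{GS}.
\end{remark}

For an oriented short edge $e$, let $\xi(e)\in\hh$ be the weight at its head minus
the weight at its tail. By~\eqref{eq:jump}, the two adjacent triangles give the same
value. The sum of $\xi$ around a triangle is zero, so $\xi$ is a $1$-cocycle on
$\partial M$. We claim that
\begin{equation}\label{eq:period}
\xi(\gamma)=-h(\gamma)\qquad\text{for all }\gamma\in H_1(\partial M).
\end{equation}
To see this, take a transverse loop $p$ and pick an endpoint of each short edge that
it crosses. Joining successive endpoints along sides of the triangles traversed
gives an edge loop homotopic to $p$. As we go around, the weight changes by $\xi$
along each side and by $h_e$ at each crossing. The total change is zero,
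so~\eqref{eq:loop} gives~\eqref{eq:period}.

\subsection{From faces to short edges}
Define the corrected face term
\begin{equation}
\Phi(uvw)=W(uvw)+\{x_{uv},x_{vu}\}+\{x_{vw},x_{wv}\}+\{x_{wu},x_{uw}\}.
\end{equation}
By~\eqref{eq:forms} it is alternating in $u,v,w$. The four oriented faces of a
simplex run through each edge once in each direction, so the added terms cancel in
their sum. Hence \emph{Lemma~\ref{lem:faces} also holds with $\Phi$ in place of
$W$}.

\begin{lemma}\label{lem:key}
If $\Delta'$ is glued to $\Delta$ along the oriented face $uvw$ of $\Delta$, then
\begin{equation}
\Phi^\Delta(uvw)-\Phi^{\Delta'}(uvw)
=\sum_{e\in\{e_u,e_v,e_w\}}\langle h_e,\xi(e)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
To \emph{shift} the data on the face by $y\in\hh$ at $u$ means to add $[y]_{t_u}$ to
each $c_t$, and to add $y$ to $x_{uv}$ and $x_{uw}$. A shift
preserves~\eqref{eq:split} and the values of $\xi$. By~\eqref{eq:ident}
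and~\eqref{eq:jump}, the data of $\Delta'$ arise from those of $\Delta$ by three
successive shifts: by $h_{e_u}$ at $u$, by $h_{e_v}$ at $v$ and by $h_{e_w}$ at $w$.
By cyclic symmetry, it suffices to show that a shift by $y$ at $u$ changes $\Phi$ by
$-\langle y,\xi(e_u)\rangle$.

In a summand of~\eqref{eq:W} with $s_u=k-1$, both factors increase by $y_k$. The
summand therefore changes by $y_k\wedge(c_{s|uw}-c_{s|uv})$. For fixed $k$, the
differences $c_{s|uw}-c_{s|uv}$ are those between consecutive points of the row
$t_u=k$, and they telescope. Using~\eqref{eq:split}, we find that $W$ changes by
\[
\sum_{k}y_k\wedge\big(c_{k\delta_u+(n-k)\delta_w}-c_{k\delta_u+(n-k)\delta_v}\big)
=\langle y,x_{uw}-x_{uv}\rangle+\{y,x_{wu}-x_{vu}\}.
\]
(The term $k=n$ is zero.) The edge terms change by $\{y,x_{vu}\}+\{x_{wu},y\}$,
which cancels the last bracket. Finally, $x_{uw}-x_{uv}=-\xi(e_u)$ by
Section~\ref{sec:orient}.
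\end{proof}

\subsection{The proof}
Each face of $\T$ receives opposite orientations from its two sides, and each short
edge lies in exactly one face. So Lemmas~\ref{lem:faces} and~\ref{lem:key} give
\begin{equation}\label{eq:boundary}
\nu(\beta(c))=\sum_e\big\langle h(\kappa(e)),\xi(e)\big\rangle,
\end{equation}
where each short edge occurs once, with either orientation.

We evaluate this sum as in Riemann's bilinear relations. Consider the $1$-chain
$Z=\sum_e\kappa(e)\otimes e$ on $\partial M$, with coefficients in
$H_1(\partial M)$. Equation~\eqref{eq:loop} says that each transverse loop $p$ has
intersection number $p\cdot Z=[p]$. Small loops around the vertices show that $Z$ is
a cycle. The loops $\mu_i$ and $\lambda_i$ then show that its class is
$\sum_i(\mu_i\otimes\lambda_i-\lambda_i\otimes\mu_i)$. Since $\xi$ is a cocycle,
\eqref{eq:boundary} depends only on this class. By~\eqref{eq:period}
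and~\eqref{eq:forms},
\[
\nu(\beta(c))
=-\sum_i\Big(\langle h(\mu_i),h(\lambda_i)\rangle
-\langle h(\lambda_i),h(\mu_i)\rangle\Big)
=-\sum_{i}\sum_{k=1}^n m_{i,k}\wedge l_{i,k}.
\]

It remains to rewrite this with the Cartan matrix. For $m,l\in\hh$ we have
$\overline l_j=l_j-l_{j+1}=2[l]_j-[l]_{j-1}-[l]_{j+1}=\sum_kA_{jk}[l]_k$. Summation
by parts now gives
\[
\sum_{j,k=1}^{n-1}A^{-1}_{jk}\,\overline m_j\wedge\overline l_k
=\sum_{j=1}^{n-1}(m_j-m_{j+1})\wedge[l]_j=\sum_{j=1}^n m_j\wedge l_j.
\]
This proves Theorem~\ref{thm:dehn}.\qed

\subsection{Shape assignments and other fields}
A generically decorated representation in $\PGL(n,\C)$ also has shapes, and hence a
Dehn invariant. They are given by~\eqref{eq:shape}, applied to any affine flags
lifting the four flags of a simplex. By \cite[Theorem~1.3]{GGZ}, the shapes
obtained in this way are exactly the solutions of the $\PGL(n,\C)$ gluing
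equations. So the following is the formula for shape assignments proved in
\cite[\S5]{Z}.

\begin{corollary}\label{cor:pgl}
The Dehn invariant of a generically decorated representation in $\PGL(n,\C)$ is the
right hand side of~\eqref{eq:dehn}, where $\overline m_{i,j}$ and
$\overline l_{i,j}$ are the ratios of consecutive diagonal entries of the
peripheral holonomy.
\end{corollary}

\begin{proof}
The group $\PGL(n,\C)$ is $G$ modulo its center. The proof of
Lemma~\ref{lem:lift} is unchanged when $G$, $B$ and $H$ are divided by the center,
so it provides a framing. The coordinates of this framing and the entries of $h$
are defined up to $n$th roots of unity. They are thus well defined in $V$, where
they satisfy~\eqref{eq:ident} and~\eqref{eq:shape}. The proof of
Theorem~\ref{thm:dehn} used no other relations.
\end{proof}

\begin{remark}\label{rm:fields}
The proof of the first equality in~\eqref{eq:dehn} involves no division. For a point
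of $\EP$ over any field $K$, we may take $V=K^*/\{\pm1\}$, and the equality holds in
$\wedge^2V=(V\otimes V)/\langle a\otimes a\rangle$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFG} N.~Bergeron, E.~Falbel and A.~Guilloux,
\emph{Tetrahedra of flags, volume and homology of $\SL(3)$},
Geom. Topol. \textbf{18} (2014); arXiv:1101.2742.

\bibitem{DGG} T.~Dimofte, M.~Gabella and A.~B.~Goncharov,
\emph{$K$-decompositions and 3d gauge theories}, arXiv:1301.0192.

\bibitem{FG} V.~V.~Fock and A.~B.~Goncharov,
\emph{Moduli spaces of local systems and higher Teichm\"uller theory},
Publ. Math. IH\'ES \textbf{103} (2006); arXiv:math/0311149.

\bibitem{GGZ} S.~Garoufalidis, M.~Goerner and C.~K.~Zickert,
\emph{Gluing equations for $\PGL(n,\C)$-representations of $3$-manifolds},
Algebr. Geom. Topol. \textbf{15} (2015); arXiv:1207.6711.

\bibitem{GTZ} S.~Garoufalidis, D.~P.~Thurston and C.~K.~Zickert,
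\emph{The complex volume of $\SL(n,\C)$-representations of $3$-manifolds},
Duke Math. J. \textbf{164} (2015); arXiv:1111.2828.

\bibitem{GZ} S.~Garoufalidis and C.~K.~Zickert,
\emph{The symplectic properties of the $\PGL(n,\C)$-gluing equations},
Quantum Topol. \textbf{7} (2016); arXiv:1310.2497.

\bibitem{G} A.~B.~Goncharov,
\emph{Explicit construction of characteristic classes},
Adv. Soviet Math. \textbf{16} (1993).

\bibitem{GK} A.~B.~Goncharov and O.~Kislinskyi,
\emph{Cluster construction of the second motivic Chern class}, arXiv:2105.06426.

\bibitem{GS} A.~B.~Goncharov and L.~Shen,
\emph{Quantum geometry of moduli spaces of local systems and representation
theory}, arXiv:1904.10491.

\bibitem{Gu} A.~Guilloux,
\emph{Representations of $3$-manifolds groups in $\PGL(n,\C)$ and their
restriction to the boundary}, arXiv:1310.2907.

\bibitem{N} W.~D.~Neumann,
\emph{Combinatorics of triangulations and the Chern--Simons invariant for
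hyperbolic $3$-manifolds}, in Topology '90, de Gruyter, 1992.

\bibitem{NZ} W.~D.~Neumann and D.~Zagier,
\emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985).

\bibitem{Th} W.~P.~Thurston,
\emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem{Z} C.~K.~Zickert,
\emph{Ptolemy coordinates, Dehn invariant and the $A$-polynomial},
Math. Z. \textbf{283} (2016); arXiv:1405.0025.

\end{thebibliography}

\end{document}
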